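\documentclass[aps,reprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Barrow entropy and the sharp resolution limit of spacetime foam}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A region of size $l$ with finite entropy $S$ cannot record its own geometry exactly. Counting one degree of freedom per cell gives the length uncertainty $\delta l\gtrsim lS^{-1/3}$, which is the K\'arolyh\'azy relation or its Barrow generalization. We count the independent distances instead, assuming that geometries of at most Planckian curvature are represented by quantum states of the region. For a foam that shortens distances by at most $a$, we prove that the least worst-case error of a length measurement is $\min\{a,(l^5a/S)^{1/6}\}$, up to constant factors. With Barrow entropy, any measurement that resolves the foam has $\delta l\gtrsim(l^{3-\Delta}l_P^{2+\Delta})^{1/5}$, and an unrestricted foam has $\delta l\gtrsim(l^{4-\Delta}l_P^{2+\Delta})^{1/6}$. Both limits are attained, and both exceed the cube-root law by a power of $l/l_P$ for all $0\le\Delta\le1$.
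\end{abstract}

\maketitle

\section{Introduction}

The constants $c$, $\hbar$ and $G$ define the Planck length $l_P=\sqrt{\hbar G/c^3}$. Wheeler argued that near this scale both the metric and the topology of space fluctuate strongly, forming a foam \cite{Wheeler,Carlip}. The holographic principle suggests, in turn, that a bounded region has only finitely many independent states \cite{tHooft,Susskind}. Together these ideas limit the accuracy with which lengths in the region can be defined.

Barrow modelled the effect of foam on a horizon by making its surface fractal, which raises the entropy \cite{Barrow}. Bolotin and Yanovsky converted this entropy into a limit on length measurements \cite{BY}. They followed the usual route \cite{Ng,SN}, in which the region is divided into cells and the number of cells is bounded by the entropy.

A distance, however, belongs to a pair of points. Channels much thinner than a cell can change the distances between many pairs independently, so a geometry can hold much more information than its cells do. We determine this amount of information up to a constant factor and derive from it a stronger limit on the accuracy.

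\section{Measurement limitations}

The K\'arolyh\'azy relation \cite{Karolyhazy,NvD} for the uncertainty of a length $l$ is $\delta l\gtrsim(l\,l_P^2)^{1/3}$. It results from the inequality $(l/\delta l)^3\lesssim S$ when $S$ is the Bekenstein--Hawking entropy. For a boundary of area $A$, Barrow's entropy is
\begin{equation}\label{SB}
S_B=\left(\frac{A}{4l_P^2}\right)^{1+\Delta/2},\qquad 0\le\Delta\le1,
\end{equation}
and the same inequality gives the main result of Ref.~\cite{BY},
\begin{equation}\label{old}
\delta l\gtrsim lS_B^{-1/3}\sim\left(l^{1-\Delta}l_P^{2+\Delta}\right)^{1/3}.
\end{equation}
The recent extension to Barrow--Tsallis entropy \cite{BYY} changes $S$ and keeps the cube root. Counting clock ticks \cite{Lloyd} also leads to the K\'arolyh\'azy relation, and restricting the region to ordinary matter leads to $\delta l\gtrsim(l\,l_P)^{1/2}$ \cite{CKN,SN}.

One length chosen in advance can be stored in about $\ln(l/\delta l)$ nats. An entropy bound therefore limits accuracy only when the region must represent many geometries, in each of which any distance may be asked for. We now state this problem precisely.

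Let $Q$ be a cube of side $l$. A \emph{foam of amplitude $a$} is a complete connected Riemannian 3-manifold $M$, Euclidean outside $Q$, with a reference point $\hat x\in M$ for each $x\in Q$. The geodesic distance $d(x,y)$ between $\hat x$ and $\hat y$ is required to satisfy
\begin{equation}\label{foam}
|x-y|-a\le d(x,y)\le|x-y|+b,
\end{equation}
where $b=(l\,l_P^3)^{1/4}$. Thus the foam may provide shortcuts of up to $a$. The small allowance $b$ covers detours around Planck-sized obstacles. For $a=2l$ the shortcuts are unrestricted. We call a foam \emph{regular} if its sectional curvatures are at most $l_P^{-2}$ in magnitude and its injectivity radius is at least $l_P$.

We make two physical assumptions.

(A1) The region has a Hilbert space of dimension at most $e^S$.

(A2) Each regular foam $M$ of amplitude $a$ is represented by a density matrix on this space. For each pair $x,y$ there is a measurement, independent of $M$, whose outcome $\tilde d(x,y)$ estimates $d(x,y)$.

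The states need not be orthogonal, the measurements need not commute, and only one distance is measured on a given copy. Assumption (A2) replaces the assumption that every cell carries a degree of freedom. Like that assumption it is kinematical, and it imposes no field equation or energy condition. The best possible accuracy is
\begin{equation}\label{dl}
\delta l=\inf\ \sup_{M,x,y}\big\langle|\tilde d(x,y)-d(x,y)|\big\rangle,
\end{equation}
where the infimum is over all choices of states and measurements. Lower bounds on (\ref{dl}) also hold for the root-mean-square error and for any larger class of geometries.

Below, $C$ denotes a numerical constant that may change from line to line. The sign $\asymp$ means equality up to such constants. In proofs we set $l_P=1$.

\section{The holographic principle and a lattice of distances}\label{sec:count}

We first build many foams with independent distances, and then show that essentially no more exist. In other words, we find the $\varepsilon$-entropy \cite{KT} of the class (\ref{foam}). Storing one bit in each edge of a graph is a standard way to show that distances cannot be compressed \cite{Matousek,AB}, and tight bounds are known for finite metrics with relative error \cite{IW}. Nonlocal links as a model of quantum geometry appear in Ref.~\cite{MS}. The additional task here is to keep all distances nearly Euclidean and the curvature bounded.

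Fix two lengths $h$ and $\alpha$ with
\begin{equation}\label{par}
h\le\alpha\le l/100,\qquad h^6\ge C_1\alpha^2l,
\end{equation}
where $C_1$ is a large numerical constant on which the constants $C$ in this section do not depend. These conditions imply $h\ge C_1^{1/4}b$ and $b\ge C_1^{1/12}$.

\subsection{Pairs of stations}

Let $\Omega_\pm$ be cubes of side $l/10$, parallel to $Q$, with centres displaced from the centre of $Q$ by $\pm0.35\,l$ along one axis. The points of the lattice $h\mathbb Z^3$ in these cubes will be called stations. Each cube contains at least $(l/20h)^3$ stations and at most $C(l/h)^3$.

Distances between $\Omega_-$ and $\Omega_+$ lie in $[0.6\,l,0.82\,l]$, and at most $l/\alpha$ intervals of length $\alpha$ cover this range. Hence for some $r$ in the range we can select
\begin{equation}\label{N}
N=\left\lceil 20^{-6}\,l^5\alpha/h^6\right\rceil
\end{equation}
pairs of stations $x\in\Omega_-$, $y\in\Omega_+$ with $r\le|x-y|\le r+\alpha$. We call these pairs active.

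To save volume, we group the pairs so that they can share long channels. Cut $\Omega_\pm$ into pieces by a cubic grid of side $w=\sqrt{\alpha l}$. For pieces $U\subset\Omega_-$ and $V\subset\Omega_+$, fix a unit vector $e$ directed from a point of $U$ to a point of $V$. If $x\in U$ and $y\in V$, then $e\cdot(y-x)>0$, and the part of $y-x$ orthogonal to $e$ has length at most $2\sqrt3\,w$. Therefore
\begin{equation}\label{lin}
0\le|x-y|-e\cdot(y-x)\le\frac{12w^2}{0.6\,l}=20\alpha .
\end{equation}
Give the active pair $(x,y)$ the colour $\kappa=(U,V,\lfloor e\cdot x/\alpha\rfloor)$. The colouring has three properties.

(i) If $x\in\Omega_-$ and $y\in\Omega_+$ occur in pairs of the same colour, not necessarily together, then $|x-y|\le r+22\alpha$. Indeed, $y$ has a partner $x'$ of that colour, and $|e\cdot(x-x')|\le\alpha$. By (\ref{lin}), $|x-y|\le e\cdot(y-x')+21\alpha\le r+22\alpha$.

(ii) A station occurs in at most $Cl/\alpha$ colours. Its partners lie in a spherical shell of thickness $\alpha\le w$, which meets at most $Cl^2/w^2=Cl/\alpha$ pieces. Once $U$ and $V$ are fixed, a station $x\in\Omega_-$ determines the colour. A station $y\in\Omega_+$ confines $e\cdot x$ to an interval of length $21\alpha$ by (\ref{lin}), which leaves a bounded number of colours.

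(iii) A station has at most $C\alpha^2l/h^3$ partners of one colour. They lie in one piece and, by (\ref{lin}), in a slab of thickness $21\alpha$. This set contains at most $C\alpha w^2/h^3$ lattice points.

\subsection{A network of shortcuts}

Assign a bit $\sigma_{xy}$ to every active pair, and attach to $\mathbb R^3$ a graph $\Gamma_\sigma$ with three kinds of edges.
\begin{itemize}
\item A \emph{stem} of length $h$ joins each station $x$ to a new vertex $x^*$.
\item A \emph{trunk} of length $(r-4h)/2$ joins $x^*$ to a new vertex $x_\kappa$, for each colour $\kappa$ in which $x$ occurs.
\item A \emph{link} of length $h$ joins $x_\kappa$ to $y_\kappa$ whenever $(x,y)$ is active, has colour $\kappa$, and $\sigma_{xy}=1$.
\end{itemize}
Let $d_X$ be the path distance in the resulting space $X_\sigma$.

A shortest path between points of $Q$ consists of straight segments, stems and \emph{passages}. A passage goes from a vertex $p^*$ to another vertex $q^*$ through a trunk, one or more links of a single colour, and a second trunk. Its length is at least $r-3h>l/2$. By (i), $|p-q|\le r+22\alpha$; this is also true if $p$ and $q$ lie in the same cube $\Omega_\pm$. A passage thus saves at most $22\alpha+3h\le25\alpha$ relative to the segment $pq$. A shortest path has length at most $\sqrt3\,l$, so it contains at most three passages. Consequently
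\begin{equation}\label{flat}
d_X(x,y)\ge|x-y|-75\alpha\qquad(x,y\in Q).
\end{equation}

Now let $(x,y)$ be active. If $\sigma_{xy}=1$, the route through its link has length $r-h$. If $\sigma_{xy}=0$, every path from $x$ to $y$ has length at least $r$, as the following cases show.

With no passage, the length is at least $|x-y|\ge r$. With two or more, it exceeds $l>r$. With exactly one, from $p^*$ to $q^*$, the length including the two stems is at least
\[
|x-p|+(r-h)+|q-y|.
\]
If $(p,q)\ne(x,y)$, one of the outer terms is at least $h$. If $(p,q)=(x,y)$, the direct link is absent, so the passage uses at least one more link, which again adds $h$.

\subsection{From the network to a regular foam}

Fix a smooth function $F$ on $[0,\infty)$ with $\max\{1-u,\frac12\}\le F(u)\le1$, equal to $1-u$ for $u\le\frac14$ and to $\frac12$ for $u\ge1$. Let $\rho$ be a constant.

Remove from $\mathbb R^3$ a ball of radius $\rho$ about each station. Replace every other vertex, of degree $k$, by a flat cubic 3-torus of side $10\rho\lceil k^{1/3}\rceil$. Remove from this torus $k$ balls of radius $\rho$ with centres at least $10\rho$ apart. Replace each edge of length $\lambda$ by a tube $[0,\lambda+2\rho]\times S^2$ with metric
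\begin{equation}
ds^2+\rho^2F(s'/\rho)^2d\Omega^2,
\end{equation}
where $s'$ is the distance to the nearer end. The tubes are flat near their ends and glue smoothly to the holes. Call the result $M_\sigma$.

If $h\ge10\rho$, every ball of radius $\rho$ in $M_\sigma$ is isometric to a ball in one fixed model scaled by $\rho$. The model is flat space with a single half-infinite tube, which has bounded curvature and positive injectivity radius. A large enough numerical $\rho$ therefore makes $M_\sigma$ regular. We fix this $\rho$, absorb it in $C$, and take $C_1$ so large that $h\ge10\rho$.

Define a map $\pi:M_\sigma\to X_\sigma$ as follows. It is the identity on the remaining part of $\mathbb R^3$. It collapses each torus, with the adjacent length $\rho$ of each tube, to its vertex. On the first length $\rho$ of the tube at a station $x$, it sends $(s,\theta)$ to $x+(\rho-s)\theta$. It projects the middle of each tube onto its edge.

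Since $F(u)\ge1-u$, the map $\pi$ does not increase lengths. For $\hat x$ we take any preimage of $x$, so that $\hat x=x$ outside the removed balls. Then $d\ge d_X$.

By (ii) and (iii) all degrees are at most $C\alpha^2l/h^3$, because $l/\alpha\le\alpha^2l/h^3$. By (\ref{par}), each punctured torus then has diameter at most $C(\alpha^2l)^{1/3}/h\le CC_1^{-1/3}h$. The route through a link crosses four tori and a bounded number of tube ends, so for large $C_1$ it gains less than $h/2$ in length. For every active pair we obtain
\begin{equation}\label{gap}
\begin{aligned}
d(x,y)&\le r-h/2&&\text{if }\sigma_{xy}=1,\\
d(x,y)&\ge r&&\text{if }\sigma_{xy}=0.
\end{aligned}
\end{equation}

We must still check the right inequality in (\ref{foam}). For $x,y\in Q$ consider the broken line $x\to x+v\to y+v\to y$, with $v$ uniformly distributed in the ball of radius $b/4$. Each short leg meets at most one removed ball. The long leg can meet only the balls centred within $h$ of the segment $xy$. There are at most $Cl/h$ of them, and each is met with probability at most $C/b^2$.

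For some $v$ the number of balls met is thus at most $2+Cl/(hb^2)\le2+CC_1^{-1/4}b$, where we used $l=b^4$. Each can be bypassed at a cost $C$. For large $C_1$,
\[
d(x,y)\le|x-y|+\frac b2+C+CC_1^{-1/4}b\le|x-y|+b .
\]
Together with (\ref{flat}), this shows that all $2^N$ manifolds $M_\sigma$ are regular foams of amplitude $75\alpha$.

Finally, the volume added or removed is at most $C$ times the total length of $\Gamma_\sigma$. Stems, trunks and links contribute at most $Cl^3/h^2$, $Cl^5/(\alpha h^3)$ and $Nh$. Hence the volume $\mathcal V$ enclosed by $\partial Q$ satisfies
\begin{equation}\label{vol}
|\mathcal V-l^3|\le Cl^5\alpha/h^5 .
\end{equation}

\subsection{A matching code}

Consider any foam of amplitude $a\le2l$, regular or not, and put $g(x,y)=|x-y|-d(x,y)$. The triangle inequality and (\ref{foam}) give
\begin{equation}\label{lip}
|g(x,y)-g(x',y')|\le2|x-x'|+2|y-y'|+2b .
\end{equation}
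If $x,x',y',y$ lie on a line in this order, they also give
\begin{equation}\label{mono}
g(x,y)\ge g(x',y')-2b .
\end{equation}
Thus a segment inherits the shortcuts of its subsegments.

Fix a resolution $s\le a$. Choose at most $C(l/s)^2$ points on $\partial Q$ such that every boundary point is within $s$ of one of them. For each ordered pair $p,q$ of these points, put $n=\lceil l/s\rceil$ and $z_i=p+i(q-p)/n$, and define
\[
G(i,j)=\max_{i\le i'\le j'\le j}g(z_{i'},z_{j'}),\qquad0\le i\le j\le n .
\]
Then $0\le G\le a$, and (\ref{mono}) gives $0\le G(i,j)-g(z_i,z_j)\le2b$. The code records all the integers $\lfloor G(i,j)/s\rfloor$.

For each level $k=1,\dots,\lfloor a/s\rfloor$, let $J(i)$ be the least $j$ with $G(i,j)\ge ks$, or $n+1$ if there is none. Since $G$ grows with the interval $[i,j]$, the function $J$ is nondecreasing and determines the set $\{G\ge ks\}$. There are at most $\binom{2n+2}{n+1}\le4^{n+1}$ such functions. Taking all levels and all pairs $p,q$, we find that the number $\mathcal N$ of codewords obeys
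\begin{equation}\label{code}
\ln\mathcal N\le C\left(\frac ls\right)^4\frac as\,(n+1)\le C_2\frac{l^5a}{s^6}.
\end{equation}

To recover $d(x,y)$, extend the segment $xy$ to a chord of $Q$ and move its ends to the nearest chosen points $p,q$. There are indices $i\le j$, independent of the foam, with $|x-z_i|\le3s$ and $|y-z_j|\le3s$. By (\ref{lip}), the estimate $|x-y|-s\lfloor G(i,j)/s\rfloor$ differs from $d(x,y)$ by at most $13s+4b$.

\section{Barrow entropy and the resolution of foam}

We use Nayak's bound on quantum random access codes \cite{Nayak}. Suppose $N$ bits are encoded in a Hilbert space of dimension $D$, and each bit can be read by its own measurement with success probability at least $p>1/2$. Then $\ln D\ge N[\ln2-H(p)]$, where $H$ is the binary entropy in nats. For $p=3/4$ this gives $\ln D\ge N/8$.

Apply this to the states that represent the foams $M_\sigma$. Suppose that every distance has mean error at most $h/16$. By Markov's inequality, an error of $h/4$ or more has probability at most $1/4$. By (\ref{gap}), comparing $\tilde d(x,y)$ with $r-h/4$ then reads $\sigma_{xy}$ with probability at least $3/4$. Hence $S\ge N/8$. It follows that $\delta l\ge h/16$ whenever $N>8S$ and $75\alpha\le a$.

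Let $1\le S\le2l^3$ and $C_0b\le a\le2l$. With a small constant $\eta\le1/200$, choose
\begin{equation}\label{choice}
\alpha=\eta a,\qquad h=\min\left\{\alpha,\ \frac1{20}\left(\frac{l^5\alpha}{9S}\right)^{1/6}\right\}.
\end{equation}
Then $75\alpha<a$, $h\le\alpha\le l/100$, and $N\ge9S$ by (\ref{N}).

It remains to verify the last condition in (\ref{par}). For the second entry of the minimum it reads $\alpha S\le l^4/(9\cdot20^6C_1)$. This holds for small $\eta$, since $\alpha S\le4\eta l^4$. For the first entry it reads $\alpha\ge C_1^{1/4}b$, which holds with $C_0=C_1^{1/4}/\eta$. The constants are thus fixed in the order $\rho$, $C_1$, $\eta$, $C_0$, and we have $\delta l\ge h/16$.

For the opposite bound take $s=(C_2l^5a/S)^{1/6}$. If $s\le a$, then (\ref{code}) gives at most $e^S$ codewords. Assigning orthogonal states to them yields $\delta l\le13s+4b$. Here $b\le Cs$, because $l^5a/S\ge l^2b/2=b^9/2$. In all cases the estimate $\tilde d=|x-y|$ has error at most $a$. We have proved the main result.

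\medskip
\emph{There are numerical constants $c_1,c_2,C_0>0$ such that, for $1\le S\le2(l/l_P)^3$ and $C_0b\le a\le2l$, the accuracy (\ref{dl}) satisfies}
\begin{equation}\label{main}
c_1\delta_*\le\delta l\le c_2\delta_*,\qquad
\delta_*=\min\left\{a,\left(\frac{l^5a}{S}\right)^{1/6}\right\}.
\end{equation}

The two branches meet at $a_*=lS^{-1/5}$. For $a\le a_*$, no measurement improves by more than a constant factor on the guess that space is flat. Let us say that the foam is \emph{resolved} if $\delta l<c_1a$. By (\ref{main}) this forces $a>a_*$, and hence $\delta l\ge c_1a_*$.

For the cube, $A=6l^2$, so $S_B\asymp(l/l_P)^{2+\Delta}$ and $S_B\le2(l/l_P)^3$. The whole Barrow range is therefore covered. Every resolved foam obeys
\begin{equation}\label{fifth}
\delta l\gtrsim\left(l^{3-\Delta}l_P^{2+\Delta}\right)^{1/5},
\end{equation}
and this limit is attained when $a$ is a large constant multiple of $a_*$. If no restriction is placed on the amplitude, then $a=2l$ and
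\begin{equation}\label{sixth}
\delta l\asymp\left(l^{4-\Delta}l_P^{2+\Delta}\right)^{1/6}.
\end{equation}
These exceed (\ref{old}) by the factors $S_B^{2/15}$ and $S_B^{1/6}$. By the upper bound in (\ref{main}), no argument using only (A1) and (A2) can improve their exponents for the class (\ref{foam}).

In terms of $L=l/l_P$, each law has the form $\delta l/l_P\sim L^\gamma$, with the following exponents.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\gamma$ & $\Delta=0$ & $\Delta=1$\\
\hline
Cell counting, Eq.~(\ref{old}) & $(1-\Delta)/3$ & $1/3$ & $0$\\
Energy cutoff & $(2-\Delta)/4$ & $1/2$ & $1/4$\\
Resolved foam, Eq.~(\ref{fifth}) & $(3-\Delta)/5$ & $3/5$ & $2/5$\\
Any amplitude, Eq.~(\ref{sixth}) & $(4-\Delta)/6$ & $2/3$ & $1/2$\\
\hline
\end{tabular}
\end{center}
The second row rests on a different hypothesis. It equates $\delta l^{-4}$ with the Barrow holographic energy density $l^{\Delta-2}$ \cite{CKN,Saridakis}.

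The new limits are stronger already for a smooth horizon, $\Delta=0$. At maximal deformation, $\Delta=1$, Eq.~(\ref{old}) reduces to $\delta l\gtrsim l_P$, whereas (\ref{fifth}) and (\ref{sixth}) still grow with the size of the region.

Geometries with very large interiors are a familiar source of excess states \cite{HR}. For small $\Delta$ they play no part here. For $a\ge a_*$, Eqs.~(\ref{vol}) and (\ref{choice}) give
\begin{equation}
\frac{|\mathcal V-l^3|}{l^3}\le C\frac{S\delta_*l_P^2}{l^3}.
\end{equation}
The right side is of order $L^{(4\Delta-2)/5}$ for $a\asymp a_*$, and of order $L^{(5\Delta-2)/6}$ for $a=2l$. Thus (\ref{fifth}) for $\Delta<1/2$, and (\ref{sixth}) for $\Delta<2/5$, hold even if we admit only foams whose relative volume excess vanishes as $L\to\infty$.

Nontrivial topology is also unnecessary if the regularity and volume requirements are dropped. The argument is in the spirit of Ref.~\cite{FO}. Embed $\Gamma_\sigma$ in $Q$ as a polygonal graph with its stems ending at the stations. Choose a smooth $\psi>0$, equal to 1 near the stations, such that each edge has its prescribed length in the metric $\psi^2dx^2$.

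Let $T_\epsilon$ be the $\epsilon$-neighbourhood of the graph. Take a smooth metric $\varphi^2dx^2$ with $\varphi=\psi$ on $T_\epsilon$ and $\varphi\ge\psi$ on $T_{3\epsilon}$. Require $\varphi\ge1$ outside $T_{2\epsilon}$, and $\varphi=1$ outside $T_{4\epsilon}$ and within $5\epsilon$ of the stations. On the shell $T_{3\epsilon}\setminus T_{2\epsilon}$ require $\varphi\ge2l/\epsilon$, except within $6\epsilon$ of the stations.

A path shorter than $2l$ can cross this shell only at a station. Let $\hat x$ be a point outside $T_{4\epsilon}$ nearest to $x$. As $\epsilon\to0$, the distance $d$ converges uniformly to $d_X$. The bits remain separated by at least $h/2$, so (\ref{main}) also holds for conformally flat metrics on $\mathbb R^3$.

\section{Application examples}

For the observable Universe take $l\sim10^{28}$~cm and $\Delta=0$. The cube-root law gives $3\times10^{-13}$~cm. The scales in (\ref{fifth}) and (\ref{sixth}) are $5\times10^{3}$~cm and $5\times10^{7}$~cm. These figures omit the prefactors, and our proof gives only a very small value of $c_1$.

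They should not be read as predictions of noise in an interferometer. Equation (\ref{dl}) is a worst case over geometries. A particular geometry, such as flat space, can be given its own basis state and recorded exactly, so state counting alone cannot fix the fluctuations of the vacuum.

Next consider foam of the K\'arolyh\'azy amplitude $a=(l\,l_P^2)^{1/3}$. For every $\Delta\le1$ we have $a_*\gtrsim l_PL^{2/5}$, so $C_0b\le a\le a_*$ at large $L$. Such a foam is not resolved even with the largest Barrow entropy. Its distances contain more information than the region can hold.

Equation (\ref{main}) applies to other entropies as well. The Barrow--Tsallis entropy scales as $S\sim L^\beta$, and Ref.~\cite{BYY} obtains the central value $\beta\approx1.97$ from cosmography, with a large uncertainty. The exponent $\gamma\approx0.34$ found there becomes $1-\beta/5\approx0.61$ for a resolved foam and $1-\beta/6\approx0.67$ for an unrestricted one.

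Finally, consider a device confined to the region that reports light travel times $d/c$ in a static foam and resolves that foam. With $t=l/c$, $\delta t=\delta l/c$ and $t_P=l_P/c$, Eq.~(\ref{fifth}) gives
\begin{equation}
\delta t\gtrsim\left(t^{3-\Delta}t_P^{2+\Delta}\right)^{1/5}.
\end{equation}
In terms of the rate $\nu=1/\delta t$ and the number $I=t/\delta t$ of resolved steps, this is
\begin{equation}
I^{3-\Delta}\nu^{2+\Delta}\lesssim t_P^{-(2+\Delta)} .
\end{equation}
For such devices it strengthens the inequality $I^{1-\Delta}\nu^{2+\Delta}\lesssim t_P^{-(2+\Delta)}$ of Ref.~\cite{BY} by a factor $I^2$. We do not claim it for a general computer.

\section{Conclusion}

Recording the distances of a foam of amplitude $a$ to accuracy $\delta l\ll a$ takes of order $l^5a/\delta l^6$ nats in the range considered, compared with $(l/\delta l)^3$ from cell counting. With Barrow entropy, this replaces the cube-root law by the fifth-root limit (\ref{fifth}) for resolved foam and the sixth-root law (\ref{sixth}) for unrestricted foam. Both are sharp up to constants and allow arbitrary quantum encodings and measurements.

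The result is conditional on (A1) and (A2). A theory of quantum gravity could exclude our geometries through its constraints or through an energy bound, and could then permit finer accuracy. We have not determined the sharp law in that setting, or for nearly Euclidean volume at large $\Delta$.

\end{document}
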